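\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Orthogonal and symplectic component formulas]{Component formulas for orthogonal and symplectic\\ quiver loci and nilpotent orbits}
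\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive combinatorial formula for the multidegree of every orbit closure of a symmetric quiver of finite type, in every orientation. The formula also holds for symmetric cyclic quivers, where it gives the degrees of all nilpotent orbit closures in the orthogonal and symplectic Lie algebras and in the symmetric spaces of types AI, AII, BDI, CI, CII and DIII. For quivers of finite type with an alternating form, we obtain the $K$-polynomial as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
A sequence of maps between vector bundles degenerates along loci whose classes are universal polynomials in the Chern roots. These polynomials are the multidegrees of orbit closures of type $A$ quivers. Their study began with Buch and Fulton \cite{BF}, and positive formulas are now known in every orientation \cite{KMS,BR,KKR}.

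This article treats the same problem for the orthogonal and symplectic groups. The sequence of maps now ends in a symmetric or alternating bilinear form, so that it is a representation of a symmetric quiver in the sense of Derksen and Weyman \cite{DW}. Understanding the equivariant classes of these orbit closures is one of the three basic problems listed by Kinser, Lanini and Rajchgot \cite[\S1.1]{KLR}.

Placing a form at both ends of the sequence brings in a second family of varieties: the nilpotent orbit closures in $\mathfrak{so}_d$ and $\mathfrak{sp}_d$, in classical symmetric spaces, and in Vinberg's graded Lie algebras \cite{Vin}. Their degrees enter into the Bernstein degrees of Harish-Chandra modules \cite{NOT}. One can compute such degrees by localization on a resolution of singularities (see for example \cite{BBM}), but the resulting sums have heavy cancellation. We give a single formula, with positive terms, for both families.

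\subsection{Summary of results and methods}
Our formulas are sums over lacing diagrams, which may now have arcs and loops at their two ends. A diagram $\bw$ indexes a product $X_\bw$ of ordinary, symmetric and skew-symmetric matrix Schubert varieties. We write $\fS_\bw$ for the multidegree of $X_\bw$ and $f(\bw)$ for the number of loops of $\bw$.

The main result is the \emph{component formula} (Theorem \ref{thm:component}). It says that the multidegree of a quiver locus $\Omega$ is
\[
\cQ_\Omega=\sum_{\bw\in W(\Omega)}2^{(f(\bw)-f(\Omega))/2}\,\fS_\bw .
\]
Here $W(\Omega)$ is generated from any one shortest diagram of the orbit by a local move, and $f(\Omega)$ is the number of loops of that diagram. The terms are the components, with their multiplicities, of a Gr\"obner degeneration of $\Omega$. A symmetric form causes two phenomena which ordinary type $A$ quivers do not have: the degeneration can be nonreduced, and $W(\Omega)$ can contain diagrams which do not lie in $\Omega$.

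The \emph{$K$-theoretic component formula} (Theorem \ref{thm:K}) is a signed refinement for alternating forms. It computes the $K$-polynomial whenever $\Omega$ has rational singularities, which is always so in finite type. For symmetric forms, no formula of this shape with integer coefficients exists (Remark \ref{rem:nogo}). The \emph{degree formula} (Theorem \ref{thm:degree}) is the specialization to fixed nondegenerate forms, and so to nilpotent orbits. When there are forms at both ends we treat only sums of string modules; these include all the nilpotent orbits above.

The proof has three steps. First, we attach canonical flags to a representation, refining them one edge at a time until the orbit becomes a product of matrix Schubert varieties. Next, we degenerate the diagonal of the resulting flag variety, which expresses the limit of $\Omega$ through divided difference operators. Finally, we follow the refinements backwards to evaluate that expression.

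\subsection{Relation to existing literature}
For quivers without forms, the component formula is due to Knutson, Miller and Shimozono \cite{KMS} in the equioriented case and to Buch and Rim\'anyi \cite{BR} in general. Its $K$-theoretic version in arbitrary orientation was proved by Kinser, Knutson and Rajchgot \cite{KKR}. We use the degeneration of \cite{KMS,KKR}, and away from the ends our moves are those of \cite{BFR,BR}. These formulas are the case of our theorems in which both forms are absent.

The classes of rank loci of a single form were found in \cite{JLP,HT}. For a form together with a flag, they are the involution Schubert polynomials and their $K$-theoretic versions \cite{WY,MP,HMP}. The closest earlier work is \cite{KLR}, which shows that in finite type the class of a symmetric quiver locus is a homomorphic image of the class of an orbit closure in $GL_N/O_N$ or $GL_N/Sp_N$. Degrees of nilpotent orbits were computed in \cite{KO,NOT} for multiplicity-free actions and for certain theta lifts. We know of no earlier positive formula for general orbits in either family.

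Two of our tools are borrowed. Successive refinement of parabolic subgroups goes back to B\'edard \cite{Bed} and underlies the work of Lusztig \cite{Lus} and of Pink, Wedhorn and Ziegler \cite{PWZ}. The degeneration of the diagonal, and the role of double covers in producing powers of $2$, come from Brion \cite{Br98,Br01}.

\section{Background and preliminary results}
The base field is $\CC$.

\subsection{Symmetric quiver loci}\label{sect:loci}
Fix vector spaces $V_1,\dots,V_n$ of dimensions $d_1,\dots,d_n$. For $0<j<n$, let $M_j$ be either $\Hom(V_j,V_{j+1})$ or $\Hom(V_{j+1},V_j)$. Let $M_0$ be one of
\[
0,\qquad S^2V_1,\qquad S^2V_1^*,\qquad \Lambda^2V_1,\qquad \Lambda^2V_1^*,
\]
and let $M_n$ be one of the corresponding spaces for $V_n$. We call the $M_j$ \emph{edges}, and $M_0,M_n$ the \emph{ends}. The group $G=\prod_i GL(V_i)$ acts on
\[
\rep=M_0\times M_1\times\dots\times M_n .
\]

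A point of $\rep$ \emph{unfolds} to a quiver representation on the $2n$ spaces $V_i,V_i^*$. Each linear map appears together with its transpose, and each form gives a map between a space and its dual. The unfolded quiver has type $A_{2n}$ if exactly one end carries a form, and is a cycle if both do. A \emph{string} is an indecomposable representation which comes from an interval in the quiver or in its universal cover.

\begin{definition}
A \emph{quiver locus} $\Omega\subseteq\rep$ is the closure of a $G$-orbit $\Omega^\circ$ whose points unfold to direct sums of strings.
\end{definition}

If some end is $0$, we say that $\rep$ has \emph{finite type}; then every orbit closure is a quiver locus. If the unfolded quiver is an oriented cycle, the quiver loci are the nilpotent orbit closures. Symmetric quivers with a self-dual vertex, such as those of type $A_{2n-1}$, are reduced to this setting in \S\ref{sect:fixed}.

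\subsection{Sides and the doubled action}\label{sect:sides}
Choose a basis of each $V_i$, and call its elements the \emph{dots} at vertex $i$. These dots index rows or columns in two matrix spaces: in $M_{i-1}$, which is the \emph{left side} of $i$, and in $M_i$, which is the \emph{right side}. An end has one side, which indexes both its rows and its columns. When discussing a given side, we transpose if necessary so that it indexes rows.

Call $i$ a \emph{through vertex} if one of $M_{i-1},M_i$ is built from $V_i$ and the other from $V_i^*$. Next to a zero end, either choice may be made. Number the positions on each side by $1,\dots,d_i$ as follows. On the left side, dot $p$ has position $p$. On the right side, it has position $p$ at a through vertex, and position $d_i+1-p$ otherwise.

Identify $GL(V_i)$ with $GL_{d_i}$ so that $g$ acts on the left side by the row operation $g$. Let $T\subset B\subset G$ be the diagonal and lower triangular subgroups, and let $w_0$ be the longest element of the Weyl group $\cW$. We let $(g,h)\in G\times G$ act on $\rep$ by $g$ on left sides. On right sides it acts by $w_0h^{-\mathsf T}w_0$ at through vertices, and by $h$ at the other vertices. Then $B\times B$ acts on every side by lower triangular matrices, and the original action of $G$ is that of the subgroup
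\begin{equation}\label{eq:EG}
E_G=\{(g,w_0gw_0)\mid g\in G\}.
\end{equation}

\subsection{Matrix Schubert varieties}\label{sect:schubert}
A matrix is \emph{monomial} if it has at most one nonzero entry in each row and column. Its \emph{pattern} is the set of positions of these entries. Patterns index the Borel orbits on each edge \cite{Ful,BC,Che}. They are partial permutations for an ordinary edge, partial involutions for a symmetric end, and partial involutions without fixed points for an alternating end. We call the fixed points and $2$-cycles of a partial involution \emph{loops} and \emph{arcs}.

The orbit closure $X_\pi$ of a pattern $\pi$ is a \emph{matrix Schubert variety}. It consists of the matrices whose northwest submatrices have ranks at most those for $\pi$. Put $\ell(\pi)=\codim X_\pi$. For a position $p$ on either side of the edge, let $\pi(p)$ be the position matched with it, with $\pi(p)=\infty$ if there is none.

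Let $p$ and $q=p+1$ be positions on one side. They form an \emph{ascent} if $\pi(p)<\pi(q)$. They form a \emph{descent} if $\pi(p)>\pi(q)$, except when they are an arc of an alternating end. At a descent, define $\pi^\uparrow$ and $\delta$ as follows.
\begin{itemize}
\item If $p,q$ are an arc of a symmetric end, replace the arc by two loops, and put $\delta=2$.
\item Otherwise exchange $p$ and $q$, and put $\delta=1$.
\end{itemize}
This is a bijection from patterns with a descent at $p,q$ to patterns with an ascent there. We call it \emph{raising}, and its inverse \emph{lowering}.

\begin{lemma}\label{lem:rankone}
Let $P_s\supset B$ be the minimal parabolic subgroup which mixes $p$ and $q$ on the given side. If $p,q$ is not a descent of $\pi$, then $X_\pi$ is $P_s$-stable. Otherwise $P_s\times^BX_\pi$ maps onto $X_{\pi^\uparrow}$, generically finitely and with degree $\delta$. Unless the edge is a symmetric end, $X_\pi$ has rational singularities.
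\end{lemma}
\begin{proof}
Taking the northwest corner is a smooth surjection, with irreducible fibers, from invertible matrices of the same symmetry type and of sufficiently large even size. This reduces the lemma to the standard facts about Borel orbit closures in $GL_N$, $GL_N/O_N$ and $GL_N/Sp_N$. See \cite{RS,WY} for the action of minimal parabolic subgroups, and \cite{Br01,Br03} for rational singularities in the last case.
\end{proof}

\subsection{Lacing diagrams}\label{sect:laces}
A \emph{lacing diagram} $\bw=(\pi_0,\dots,\pi_n)$ consists of one pattern for each edge. Put
\[
X_\bw=\prod_jX_{\pi_j},\qquad \ell(\bw)=\sum_j\ell(\pi_j),
\]
and let $f(\bw)$ be the number of loops. We say that $\bw$ \emph{lies in} a subset of $\rep$ if the subset contains a monomial point with these patterns.

The patterns join the dots into a graph, whose components are called \emph{laces}. The diagram is \emph{acyclic} if every lace has a \emph{free end}, that is, a dot which is unmatched on one of its sides.

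\begin{lemma}\label{lem:strings}
For every quiver locus $\Omega$, an acyclic diagram lies in $\Omega^\circ$. Consequently $\Omega$ is stable under scaling each edge separately.
\end{lemma}
\begin{proof}
By \cite[Thm.~2.6, Prop.~2.7]{DW}, an orbit is determined by its unfolded representation, and it is an orthogonal sum of pieces which unfold to $L\oplus L^*$ or to $L\cong L^*$, with $L$ indecomposable. For a string $L$, the sum $L\oplus L^*$ is realized by a lace with two free ends. The middle arrow of a self-dual string $L$ comes from an end, and this arrow has odd rank on $L$. So if $L$ is itself a piece, that end is symmetric, and $L$ is realized by a lace running from a loop to a free end.

The nonzero entries along a lace can be rescaled arbitrarily by the diagonal torus, working towards a free end. This gives the second statement.
\end{proof}

A diagram is \emph{minimal} for $\Omega$ if it has the least length among the diagrams lying in $\Omega^\circ$.

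Suppose that two consecutive dots at a vertex form an ascent of a diagram $\bv$ on both sides. Let $\bv^L$, $\bv^R$ and $\bv^{LR}$ be the results of lowering on the left side, on the right side, and on both. A \emph{move} replaces $\bv^L$ by $\bv^R$, or conversely. A \emph{$K$-move} replaces any one of these three diagrams by another.

\begin{definition}
The set $W(\Omega)$, respectively $KW(\Omega)$, consists of the diagrams which can be reached from a minimal diagram by moves, respectively $K$-moves.
\end{definition}

\begin{example}\label{ex:running}
Our running example is $\rep=S^2V\times S^2V^*$ with $\dim V=3$. Let $\Omega^\circ$ consist of the pairs $(A,S)$ with $S$ invertible and $AS$ regular nilpotent. We write patterns in cycle notation, omitting unmatched dots. Then $W(\Omega)$ has five elements, with consecutive rows related by a move:
\[
\begin{array}{c|c|c}
A&S&f\\ \hline
(13)&(1)(2)(3)&3\\
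(12)&(1)(23)&1\\
(1)(2)&(13)(2)&3\\
(1)(3)&(12)(3)&3\\
(2)(3)&(1)(2)(3)&5
\end{array}
\]
The second diagram is minimal. The other four do not lie in $\Omega$.
\end{example}

\subsection{Multidegrees and $K$-polynomials}\label{sect:multi}
We take multidegrees and $K$-polynomials with respect to the torus $\mathbb T$ generated by the diagonal torus of $E_G$ and the scalings of the edges. They are denoted $\cQ_\Omega$ and $K\cQ_\Omega$ for a quiver locus, and $\fS_\bw$ and $\fG_\bw$ for $X_\bw$.

The last two are products over the edges. An ordinary edge contributes a double Schubert or Grothendieck polynomial \cite{KM}. An end contributes the corresponding involution polynomial of \cite{WY,MP}, normalized to be the class of the variety. Each factor of $\fS_\bw$ is a positive sum, over pipe dreams, of products of weights of matrix entries \cite{KM,HMP}. In particular, each $\deg X_\pi$ is a weighted count of pipe dreams.

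\section{Operators on lacing diagrams}\label{sect:operators}
We treat the two formulas together, using a parameter $\beta$. The value $\beta=0$ is for multidegrees. The value $\beta=1$ is for $K$-polynomials, and is allowed only when neither end is symmetric.

\subsection{Divided differences}
A simple reflection $s$ in one factor of $G\times G$ exchanges two consecutive positions on one side. It defines operators on the free abelian group of lacing diagrams by
\[
\partial_s\bw=\begin{cases}\delta\,\bw^\uparrow-\beta\,\bw&\text{if these positions form a descent},\\ 0&\text{otherwise},\end{cases}
\qquad D_s=\partial_s+\beta .
\]
We have $\partial_s^2=-\beta\partial_s$. By Lemma \ref{lem:rankone}, when $\beta=0$ the operator $\partial_s$ pushes forward the cycle $P_s\times^BX_\bw$, and when $\beta=1$ the operator $D_s$ sends $X_\bw$ to $P_sX_\bw$. So we obtain actions of the nil-Hecke and $0$-Hecke algebras, respectively. In particular $\partial_u$ and $D_u$ are defined for $u\in\cW$ by any reduced word, and $D_u=\sum_{v\le u}\partial_v$ when $\beta=1$. Operators from the two factors commute, and we distinguish them by tensor notation.

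For a standard parabolic subgroup $P=L_PU_P\supseteq B$, let $\cW_P$ be its Weyl group and $w_P$ the longest element. For standard $Q\subseteq P$, let $\cW_P^Q$ be the set of shortest representatives of $\cW_P/\cW_Q$. It has the order-reversing involution $u\mapsto u^\vee=w_Puw_Q$. Define
\begin{equation}\label{eq:Delta}
\Delta_{P,Q}=\sum_{u\in\cW_P^Q}D_u\otimes\partial_{u^\vee}.
\end{equation}
For a simple reflection $s\in\cW_P$, put $s^*=w_Psw_P$.

\begin{lemma}\label{lem:Delta}
Suppose that $X_\bz$ is $Q\times Q$-stable, and let $c=\Delta_{P,Q}\bz$.
\begin{enumerate}[(a)]
\item If $Q\subseteq P'\subseteq P$, then $\Delta_{P,Q}=\Delta_{P,P'}\Delta_{P',Q}$.
\item We also have $c=\sum_u(\partial_{u^\vee}\otimes D_u)\bz$.
\item For every simple $s\in\cW_P$, we have $(\partial_s\otimes1)c=(1\otimes\partial_{s^*})c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each $u\in\cW_P^Q$ factors uniquely as $u_1u_2$, with $u_1\in\cW_P^{P'}$ and $u_2\in\cW_{P'}^Q$. Then $u^\vee=(w_Pu_1w_{P'})(w_{P'}u_2w_Q)$. Lengths add in both products.

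(b) This is clear for $\beta=0$. Let $\beta=1$. Since $\bz$ has no descent in $\cW_Q$, an operator $\partial_v$ with $v\in\cW_P$ kills $\bz$ unless $v\in\cW_P^Q$. So both expressions equal the sum of $(\partial_u\otimes\partial_{v^\vee})\bz$ over $u\le v$ in $\cW_P^Q$.

(c) Put $A=\partial_s\otimes1$ and $C=1\otimes\partial_{s^*}$. For $u\in\cW_P^Q$, either $su\in\cW_P^Q$, or $su=us'$ with $s'\in\cW_Q$ simple.

In the second case, $\partial_sD_u=D_u\partial_{s'}$ and $\partial_{s^*}\partial_{u^\vee}=\partial_{u^\vee}\partial_{s''}$, where $s''=w_Qs'w_Q$. So $A$ and $C$ both kill the term of $c$ indexed by $u$.

The remaining terms come in pairs $u<su$. The sum of such a pair is $(A+C+\beta)(D_u\otimes\partial_{(su)^\vee})\bz$. It is killed by $A-C$, because
\[
(A-C)(A+C+\beta)=(A^2+\beta A)-(C^2+\beta C)=0.\qedhere
\]
\end{proof}

\subsection{Coefficients and moves}
Suppose that $s\in\cW_P$ is simple, and that $\bv$ has an ascent at $s$ in the first factor and at $s^*$ in the second. Define $\bv^L,\bv^R,\bv^{LR}$ as before. A \emph{$P$-move} relates the first two of these if $\beta=0$, and any two if $\beta=1$. By \eqref{eq:EG}, the $G$-moves are the moves or $K$-moves of \S\ref{sect:laces}.

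Write $c(\bw)$ for the coefficient of $\bw$ in $c$.

\begin{lemma}\label{lem:coefficients}
Let $c$ be as in Lemma \ref{lem:Delta}.
\begin{enumerate}[(a)]
\item The quantity $2^{-f(\bw)/2}c(\bw)$ if $\beta=0$, or $(-1)^{\ell(\bw)}c(\bw)$ if $\beta=1$, is unchanged by $P$-moves.
\item Suppose that $c(\bw)\neq0$, and that $\bw$ has a descent at a simple reflection of $\cW_P$ in either factor. Then some $P$-move from $\bw$ raises this descent.
\end{enumerate}
\end{lemma}
\begin{proof}
Compare coefficients in Lemma \ref{lem:Delta}(c). We give coefficient $0$ to a lowering which does not exist.

For $\beta=0$, the coefficient of any diagram $\bv$ gives
\[
\delta_L\,c(\bv^L)=\delta_R\,c(\bv^R).
\]
Here $\delta_L=2^{(f(\bv)-f(\bv^L))/2}$, and likewise for $\delta_R$. This proves (a). For (b), take $\bv=\bw^\uparrow$. One side of the equation is nonzero, so the other lowering exists.

For $\beta=1$, let $\bv$ have no descent at $s$ in the first factor and none at $s^*$ in the second. The coefficients of $\bv$ and of its lowerings give
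\[
c(\bv^L)=c(\bv^R)=-c(\bv^{LR}).
\]
This proves (a). For (b), obtain $\bv$ from $\bw$ by raising whichever of the two descents are present.
\end{proof}

\section{Refinement of flags}\label{sect:refine}

\subsection{Partially glued groups}
For a standard parabolic subgroup $P$, define
\[
E_P=\{(ul,\;u'w_Plw_P)\mid u,u'\in U_P,\ l\in L_P\}\subseteq P\times P .
\]
This agrees with \eqref{eq:EG} when $P=G$, and it is symmetric in the two factors. For $x\in\rep$, put
\[
Y_P(x)=(w_P,1)\,\overline{E_Px}=(1,w_P)\,\overline{E_Px}.
\]
The two expressions agree because $(w_P,w_P)\in E_P$. The variety $Y_P(x)$ is stable under the diagonal copy of $P$.

The group $P$ cuts each side into intervals, which we call \emph{blocks}. The torus of $E_P$ pairs each left position at a vertex with a right position: the $p$th diagonal coordinate of the first factor equals the $w_P(p)$th of the second. This pairing sends blocks to blocks. Gluing paired positions into dots, we get a graph for each monomial point $x$. We call the pair $(P,x)$ \emph{acyclic} if every component of this graph has a free end. For $P=G$ this is the earlier notion.

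Let $p$ be a position on a side of an edge with pattern $\pi$. Its \emph{destination} $\kappa(p)$ is the index of the block containing $\pi(p)$, or $\infty$ if $p$ is unmatched. The number of positions in a given block with a given destination is constant along a $P\times P$-orbit, since it is determined by ranks of northwest block submatrices.

\begin{lemma}\label{lem:terminal}
If $(P,x)$ is acyclic and $\kappa$ is constant on every block of every side, then $E_Px=(P\times P)x$.
\end{lemma}
\begin{proof}
Each block is either unmatched, or matched bijectively with a single block, possibly itself. A point of $(L_P\times L_P)x$ is therefore given by an invertible matrix for each matched pair of distinct blocks, and a nondegenerate form for each self-matched block.

Glue the left and right blocks in pairs. By acyclicity, the resulting graph of blocks is a union of paths, each having a free end. The other end of a path is either free or self-matched. The twisted diagonal copy of $L_P$ in $E_P$ has one general linear factor for each node of this graph.

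Starting at the other end of a path, use the first factor to bring the form, if there is one, to that of $x$. Then use each succeeding factor to do the same for the preceding invertible matrix. This shows that $(L_P\times L_P)x\subseteq E_Px$. The lemma follows since $U_P\times U_P\subseteq E_P$.
\end{proof}

\subsection{One refinement}\label{sect:step}
Now suppose that $\kappa$ is not constant on some block $I$. By symmetry, we may assume that $I$ is on a left side. Call a diagram \emph{sorted} if $\kappa$ is weakly increasing on $I$. Applying a permutation in $E_P$, we may assume that $x$ is sorted.

Let $R\subset L_P$ be the parabolic subgroup whose $I$-component is block upper triangular with respect to the level sets of $\kappa$. Let $R_u$ be its unipotent radical. Define
\[
P'=(w_PRw_P)\,U_P,\qquad r=w_{P'}w_P,\qquad x'=(r,1)x .
\]
Thus $P'\subsetneq P$ is standard. The permutation $r$ reverses the order of the level sets, and keeps the order within each of them. Since $w_{P'}r=w_P$, the graphs of $(P,x)$ and $(P',x')$ are isomorphic. So $(P',x')$ is acyclic if $(P,x)$ is.

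\begin{lemma}\label{lem:step}
Put $O=(r,1)^{-1}E_{P'}x'$.
\begin{enumerate}[(a)]
\item We have $O\subseteq E_Px$, and $O$ contains every sorted monomial point of $E_Px$.
\item The diagonal action gives a proper birational map $P\times^{P'}Y_{P'}(x')\to Y_P(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=U_P\times U_P$ and $\widetilde R=\{(l,w_Plw_P)\mid l\in R\}$. The definitions give
\[
(r,1)^{-1}E_{P'}(r,1)=N\,\widetilde R\,(R_u\times1).
\]

We first claim that $(R_u\times1)x\subseteq Nx$. Since $N$ is normal in $P\times P$, the elements carrying $x$ into $Nx$ form the closed subgroup $N\cdot\operatorname{Stab}_{P\times P}(x)$. As $R_u$ is connected, it is enough to check the claim on Lie algebras. The Lie algebra of $R_u$ is spanned by the matrix units $e_{pq}$ with $p,q\in I$ and $\kappa(p)<\kappa(q)$. Let $\pi$ be the pattern of $x$ on the edge in question.

If $q$ is unmatched, then $e_{pq}$ kills $x$. Otherwise $e_{pq}\cdot x$ is supported at the entry $(p,\pi(q))$, together with the transposed entry if the edge is an end. Up to a nonzero scalar, the same tangent vector is produced by $e_{\pi(q)\pi(p)}$ acting on the side which contains $\pi(p)$ and $\pi(q)$. This matrix unit is in the Lie algebra of $N$, because $\pi(p)$ lies in an earlier block than $\pi(q)$. The claim follows. Hence
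\begin{equation}\label{eq:O}
O=N\widetilde Rx\subseteq E_Px .
\end{equation}

Next we attach a flag in $\CC^I$ to each $y\in(P\times P)x$. Let $\bar y$ be the matrix of $y$ on our edge. Let $K_j(y)$ be the space of row vectors $v\in\CC^I$ such that $(v'+v)\bar y$ vanishes in the first $j$ column blocks for some $v'$ supported on the blocks preceding $I$. Then
\[
K_j\bigl((g,h)y\bigr)=K_j(y)\,g_I^{-1}\qquad\text{for }(g,h)\in P\times P,
\]
where $g_I$ is the diagonal block of $g$ at $I$. For monomial $y$, the space $K_j(y)$ is spanned by the positions with $\kappa>j$. So the stabilizer of $K_\bullet(x)$ in $L_P$ is $R$. By \eqref{eq:O},
\[
O=\{y\in E_Px\mid K_\bullet(y)=K_\bullet(x)\}.
\]
This proves (a).

It also shows that $L_P\times^RO\to E_Px$ is bijective, where $L_P$ acts through its twisted diagonal copy. So $L_P\times^R\overline O\to\overline{E_Px}$ is proper and birational. Translating by $(w_P,1)$ turns the twisted diagonal into the diagonal, $R$ into $P'\cap L_P$, and $\overline O$ into $Y_{P'}(x')$. This gives (b).
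\end{proof}

We also need the effect of $r$ on diagrams. Destinations continue to refer to the blocks of $P$.

\begin{lemma}\label{lem:shuffle}
Let $\bw'$ be a diagram lying in $(P'\times P')x'$.
\begin{enumerate}[(a)]
\item For $u\in\cW_P^{P'}$ we have $(D_u\otimes1)\bw'=(u,1)\bw'$, and this diagram has length $\ell(\bw')-\ell(u)$. It is sorted exactly when $u=r^{-1}$.
\item The map $\bw'\mapsto(r^{-1},1)\bw'$ sends $P'$-moves to $P$-moves.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\bw'$, the function $\kappa$ is weakly decreasing on $I$, and its level sets are the blocks of $P'$ in $I$. The elements $u$ are the shuffles of these blocks, and $r^{-1}$ is the longest one. Each letter of a reduced word for $u$ exchanges consecutive positions $p<q$ with $\kappa(p)>\kappa(q)$. These form a descent and are not an arc, so the exchange is a raising with $\delta=1$.

(b) Let $p,q$ be consecutive positions in one block of $P'$, on any side. The permutation $(r^{-1},1)$ keeps them consecutive and in order. It also keeps the order of $\pi(p)$ and $\pi(q)$. Indeed, this could fail only if both lie in $I$; but then they have the same destination, so they lie in the same level set. Hence the relabeling respects ascents, descents, raising and lowering.

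It remains to check that the two factors are paired correctly. A simple reflection $s\in\cW_{P'}$ of the first factor becomes $r^{-1}sr$. Its partner for $P$ is $w_Pr^{-1}srw_P=w_{P'}sw_{P'}$, which is the partner of $s$ for $P'$.
\end{proof}

\subsection{Iterating the refinement}

\begin{proposition}\label{prop:main}
Let $(P,x)$ be acyclic. There are a standard parabolic subgroup $Q\subseteq P$ and a diagram $\bz$ lying in $(P\times P)x$, with $X_\bz$ stable under $Q\times Q$, such that the following hold for each allowed $\beta$.
\begin{enumerate}[(a)]
\item The diagonal action gives a proper birational map $P\times^QX_\bz\to Y_P(x)$.
\item The support of $c=\Delta_{P,Q}\bz$ is a single equivalence class for $P$-moves.
\item Every diagram $\bw$ of least length in $E_Px$ has $c(\bw)=1$ and $f(\bw)=f(\bz)\ge f(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\dim P$.

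In the situation of Lemma \ref{lem:terminal}, take $Q=P$, and let $\bz$ index the dense $B\times B$-orbit in $(P\times P)x$. Then $c=\bz$, and $\bz$ is the unique shortest diagram in $E_Px$. It has no descents in $\cW_P$, so it admits no $P$-move. For the same reason, each self-matched block of a symmetric end consists entirely of loops of $\bz$. All loops of $x$ lie in such blocks, so $f(\bz)\ge f(x)$.

Otherwise, use the notation of \S\ref{sect:step}. Lemma \ref{lem:Delta}(b) allows us to interchange the two factors if $I$ is on a right side. Take $Q$ and $\bz$ from the proposition for $(P',x')$, and put $c'=\Delta_{P',Q}\bz$. Part (a) follows from Lemma \ref{lem:step}(b).

By Lemma \ref{lem:Delta}(a),
\[
c=\sum_{u\in\cW_P^{P'}}(D_u\otimes\partial_{u^\vee})\,c' .
\]
Every diagram in the support of $c'$ lies in $(P'\times P')x'$, because raising at a reflection of $\cW_{P'}$ preserves this orbit. The operator $1\otimes\partial_{u^\vee}$ acts on the other edge at our vertex, so it does not affect the destinations on $I$. By Lemma \ref{lem:shuffle}(a), sorted diagrams come only from $u=r^{-1}$, for which $u^\vee=1$. Therefore
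\begin{equation}\label{eq:sorted}
c(\bw)=c'\bigl((r,1)\bw\bigr)\qquad\text{for every sorted }\bw .
\end{equation}

To prove (b), let $\bw$ be an unsorted diagram in the support of $c$. There are consecutive positions $p<q$ in $I$ with $\kappa(p)>\kappa(q)$, and they form a descent. Lemma \ref{lem:coefficients} gives a $P$-move, within the support, which exchanges them on this side. This reduces the number of inversions of $\kappa$ on $I$. So every diagram in the support is connected to a sorted one. The sorted ones are connected to each other by \eqref{eq:sorted}, the induction hypothesis and Lemma \ref{lem:shuffle}(b). The support is closed under $P$-moves by Lemma \ref{lem:coefficients}(a).

To prove (c), let $\bw$ have least length in $E_Px$. If it is unsorted, choose $p,q$ as above, let $s$ be their transposition, and apply $(s,s^*)\in E_P$. On the left side this is a raising with $\delta=1$, which reduces the length by one. On the right side, exchanging two consecutive positions is a raising, a lowering, or leaves the pattern unchanged. By minimality it must be a lowering. So we have made a $P$-move which preserves length, loops, the orbit $E_Px$, and hence the coefficient in $c$.

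We may therefore assume that $\bw$ is sorted. By Lemma \ref{lem:step}(a), the diagram $(r,1)\bw$ lies in $E_{P'}x'$. Conversely, $(r^{-1},1)$ carries every diagram of $E_{P'}x'$ into $E_Px$, and shortens it by exactly $\ell(r)$. So $(r,1)\bw$ has least length in $E_{P'}x'$. Now \eqref{eq:sorted} and the induction hypothesis give (c).
\end{proof}

\section{Degeneration and the component formulas}

\subsection{Setup}\label{sect:setup}
Let $\Omega$ be a quiver locus. By Lemma \ref{lem:strings}, we may apply Proposition \ref{prop:main} to $P=G$ and an acyclic monomial point of $\Omega^\circ$. With the resulting $Q$ and $\bz$, consider the maps
\[
G/Q\times G/Q\ \xleftarrow{\ \phi\ }\ (G\times G)\times^{Q\times Q}X_\bz\ \xrightarrow{\ \mu\ }\ \rep .
\]
The map $\phi$ is flat and $\mu$ is proper. Let $\Gamma$ be the translate of the diagonal of $G/Q\times G/Q$ by $(1,w_0)$. Proposition \ref{prop:main}(a) says that
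\begin{equation}\label{eq:birational}
\mu\colon\phi^{-1}(\Gamma)\longrightarrow\Omega\quad\text{is birational.}
\end{equation}
For $u\in\cW_G^Q$, write $\Sigma_u=\overline{BuQ}/Q$.

Multiply the $(p,q)$ entry of every matrix by $t^{-p-q}$, with positions numbered as in \S\ref{sect:sides}. Let $\Omega(0)$ be the flat limit of the images of $\Omega$ as $t\to0$. Up to scalings of the edges, which preserve $\Omega$, this is the action of $(\rho(t),\rho(t))$, where $\rho(t)=\operatorname{diag}(t^{-1},\dots,t^{-d_i})$ at vertex $i$.

\subsection{The component formula}

\begin{theorem}[Component formula]\label{thm:component}
Let $\Omega$ be a quiver locus. Its minimal diagrams have length $\codim\Omega$ and are connected by moves. They all have the same number $f(\Omega)$ of loops, which is the largest number of loops of an acyclic diagram in $\Omega^\circ$. The fundamental cycle of $\Omega(0)$ is
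\[
[\Omega(0)]=\sum_{\bw\in W(\Omega)}2^{(f(\bw)-f(\Omega))/2}\,[X_\bw].
\]
In particular,
\[
\cQ_\Omega=\sum_{\bw\in W(\Omega)}2^{(f(\bw)-f(\Omega))/2}\,\fS_\bw .
\]
\end{theorem}
\begin{proof}
We first find the limit of $\Gamma_t=(\rho(t),\rho(t))\Gamma$. Conjugation by $\rho(t)$ scales the root subgroups of $B$ by negative powers of $t$, and the opposite root subgroups by positive powers. The group $E_G$ stabilizes $\Gamma$, and each of its root subgroups pairs a root subgroup of $B$ in one factor with an opposite root subgroup in the other. So every element of $U_B\times U_B$ is a limit of elements stabilizing $\Gamma_t$.

The limit cycle is therefore $U_B\times U_B$-stable, so it is a combination of the varieties $\Sigma_u\times\Sigma_v$. It is homologous to the diagonal. By duality of Schubert classes, it equals $\sum_u[\Sigma_u\times\Sigma_{u^\vee}]$.

Flat pullback and proper pushforward commute with limits of cycles \cite[\S11.1]{FulIT}. So \eqref{eq:birational} gives
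\[
[\Omega(0)]=\sum_u\mu_*\phi^*[\Sigma_u\times\Sigma_{u^\vee}].
\]
Replace the two Schubert varieties by Bott--Samelson resolutions, and push forward one $\mathbb P^1$ at a time. By Lemma \ref{lem:rankone}, the term indexed by $u$ is $(\partial_u\otimes\partial_{u^\vee})\bz$ for $\beta=0$, where a diagram $\bw$ stands for $[X_\bw]$. Thus $[\Omega(0)]=\Delta_{G,Q}\bz$.

By Proposition \ref{prop:main}(b),(c), the support of this element is the single class $W(\Omega)$, and the minimal diagrams have coefficient $1$. They index components of $\Omega(0)$, so they have length $\codim\Omega$. The statement about loops is part of Proposition \ref{prop:main}(c), since the acyclic starting point was arbitrary. Lemma \ref{lem:coefficients}(a) now determines all the coefficients.

Finally, the degeneration commutes with $\mathbb T$, so it preserves the multidegree.
\end{proof}

\begin{example}\label{ex:check}
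In Example \ref{ex:running} the multiplicities are $2,1,2,2,4$. Give the entries of $A$ and $S$ the degrees $a$ and $s$. The five varieties $X_\bw$ have classes $a^3$, $6a^2s$, $3as^2$, $3a^2s$ and $a^3$. So the theorem gives
\[
2a^3+6a^2s+6as^2+6a^2s+4a^3=3a\,(a+s)(2a+2s).
\]
The right side is the product of the degrees of the three equations $\det A$, $\tr(AS)$ and $\tr\Lambda^2(AS)$ of $\Omega$.
\end{example}

\subsection{The $K$-theoretic component formula}

\begin{theorem}[$K$-theoretic component formula]\label{thm:K}
Suppose that neither end is symmetric. Let $\Omega$ be a quiver locus, and let $\nu\colon\widetilde\Omega\to\Omega$ be a $\mathbb T$-equivariant resolution of singularities. Then
\begin{equation}\label{eq:K}
\sum_i(-1)^i[R^i\nu_*\cO_{\widetilde\Omega}]=\sum_{\bw\in KW(\Omega)}(-1)^{\ell(\bw)-\codim\Omega}\,\fG_\bw .
\end{equation}
If $\Omega$ has rational singularities, both sides equal $K\cQ_\Omega$. This holds for every quiver locus in finite type.
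\end{theorem}
\begin{proof}
Take $\beta=1$, and extend $\bw\mapsto\fG_\bw$ to a linear map $\fG$. Let $\Phi=R\mu_*\phi^*$, acting on $\mathbb T$-equivariant $K$-theory. The variety $\phi^{-1}(\Gamma)$ has rational singularities, because $X_\bz$ does. By \eqref{eq:birational}, the left side of \eqref{eq:K} is $\Phi[\cO_\Gamma]$.

Let $\xi_v$ be the class of the ideal sheaf of the boundary of $\Sigma_v$, so that $[\cO_{\Sigma_v}]=\sum_{v'\le v}\xi_{v'}$. The classes $[\cO_{\Sigma_u}]$ and the translates $w_0\xi_{u^\vee}$ are dual bases for the equivariant Euler pairing on $G/Q$ \cite[\S2]{GK}. This gives the decomposition of the diagonal, and hence
\begin{equation}\label{eq:diagonal}
[\cO_\Gamma]=\sum_u[\cO_{\Sigma_u}]\boxtimes\xi_{u^\vee}.
\end{equation}

By Lemma \ref{lem:rankone}, each map $P_s\times^BX_\bw\to P_sX_\bw$ is either a $\mathbb P^1$-bundle or a birational map of varieties with rational singularities. In both cases the derived image of the structure sheaf is the structure sheaf. Using Bott--Samelson resolutions, we get
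\[
\Phi\bigl([\cO_{\Sigma_u}]\boxtimes[\cO_{\Sigma_v}]\bigr)=\fG\bigl((D_u\otimes D_v)\bz\bigr).
\]
Also $(1\otimes D_v)\bz=\sum_{v'\le v}(1\otimes\partial_{v'})\bz$, where $v'$ ranges over $\cW_G^Q$. M\"obius inversion in $v$ then gives
\[
\Phi\bigl([\cO_{\Sigma_u}]\boxtimes\xi_v\bigr)=\fG\bigl((D_u\otimes\partial_v)\bz\bigr).
\]
Together with \eqref{eq:diagonal}, this shows that $\Phi[\cO_\Gamma]=\fG(\Delta_{G,Q}\bz)$.

By Proposition \ref{prop:main}, the support of $\Delta_{G,Q}\bz$ is $KW(\Omega)$, and the minimal diagrams have coefficient $1$. These have length $\codim\Omega$ by Theorem \ref{thm:component}. So Lemma \ref{lem:coefficients}(a) gives the signs in \eqref{eq:K}.

In finite type, all orbit closures have rational singularities: see \cite{BZ} when both ends are zero, and \cite[Cor.~1.4]{KLR} when one is alternating.
\end{proof}

\begin{remark}\label{rem:nogo}
With a symmetric end, $K\cQ_\Omega$ need not be an integer combination of the $\fG_\bw$ at all. Take pairs consisting of a vector $v\in\CC^2$ and a symmetric form $S$, and let $\Omega$ be the hypersurface $S(v,v)=0$. Give $v_p$ the weight $t/y_p$ and $S_{pq}$ the weight $y_py_q$. Then $K\cQ_\Omega=1-t^2$.

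The three Schubert varieties for $v$ have $K$-polynomials $1$, $1-t/y_1$ and $(1-t/y_1)(1-t/y_2)$. Comparing coefficients of $t^2$ in a putative expansion would express $-y_1y_2$ as an integer combination of the $K$-polynomials of the five Schubert varieties for $S$. At $y_1=1$ these become $1$, $1-y_2^2$, $0$, $0$, $0$, and no such combination exists.
\end{remark}

\section{Generalizing the formulas to fixed forms}\label{sect:fixed}

\subsection{Freezing an end}
To \emph{freeze} an end is to fix a nondegenerate form in it. We may freeze one end, or both if $n\ge2$. Let $\rep'\subset\rep$ be the set of points having the fixed forms. It is the product of the unfrozen edges. Its stabilizer $G'\subset G$ has an orthogonal or symplectic factor for each frozen end.

In this way we obtain the symmetric quivers with self-dual vertices. In particular we obtain type $A_{2n-1}$, so that all connected symmetric quivers of finite type are now covered \cite[Thm.~3.1]{DW}. When the unfolded quiver is an oriented cycle, we obtain those factors of Vinberg's classical $\theta$-representations which involve a bilinear form \cite{Vin}. The first cases are listed below, with frozen ends underlined.
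\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{edges}&\text{Lie algebra or symmetric pair}\\ \hline
\Lambda^2V,\ \underline{S^2V^*}&\mathfrak{so}_d\\
S^2V,\ \underline{\Lambda^2V^*}&\mathfrak{sp}_d\\
S^2V,\ \underline{S^2V^*}&(\mathfrak{gl}_d,\mathfrak{so}_d)\\
\Lambda^2V,\ \underline{\Lambda^2V^*}&(\mathfrak{gl}_d,\mathfrak{sp}_d)\\
S^2V,\ S^2V^*&(\mathfrak{sp}_{2d},\mathfrak{gl}_d)\\
\Lambda^2V,\ \Lambda^2V^*&(\mathfrak{so}_{2d},\mathfrak{gl}_d)\\
\underline{S^2V_1},\ \Hom(V_1,V_2),\ \underline{S^2V_2^*}&(\mathfrak{so}_{d_1+d_2},\mathfrak{so}_{d_1}\oplus\mathfrak{so}_{d_2})\\
\underline{\Lambda^2V_1},\ \Hom(V_1,V_2),\ \underline{\Lambda^2V_2^*}&(\mathfrak{sp}_{d_1+d_2},\mathfrak{sp}_{d_1}\oplus\mathfrak{sp}_{d_2})
\end{array}
\]
In each row, the orbits which unfold to sums of strings are exactly the nilpotent orbits.

\subsection{The degree formula}

\begin{theorem}[Degree formula]\label{thm:degree}
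Let $x\in\rep'$ unfold to a sum of strings, and put $\Omega'=\overline{G'x}$ and $\Omega=\overline{Gx}$. For any subtorus of $\mathbb T$ fixing the frozen forms, the multidegree and $K$-polynomial of $\Omega'\subseteq\rep'$ are the restrictions of $\cQ_\Omega$ and $K\cQ_\Omega$. In particular,
\[
\deg\Omega'=\sum_{\bw}2^{(f(\bw)-f(\Omega))/2}\prod_{j\text{ unfrozen}}\deg X_{\pi_j},
\]
where the sum is over those $\bw=(\pi_0,\dots,\pi_n)\in W(\Omega)$ with $\ell(\pi_j)=0$ at each frozen end.
\end{theorem}
\begin{proof}
The group $G$ is transitive on the choices of nondegenerate forms at the frozen ends. So the open subset of $\rep$ where these forms are nondegenerate is $G\times^{G'}\rep'$, and its intersection with $\Omega$ is $G\times^{G'}\Omega'$. Both are flat over $G/G'$. Restricting to the fiber over the base point proves the first statement.

Now take the one-dimensional torus which scales the unfrozen edges and fixes the frozen ones. In Theorem \ref{thm:component}, an unfrozen edge contributes the degree of its Schubert variety. A frozen end contributes $1$ if $\ell(\pi_j)=0$, and $0$ otherwise.
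\end{proof}

If $G'$ is disconnected, then $\Omega'$ may be reducible. Its components are the orbit closures of the identity component of $G'$, and they all have the same degree.

For $\mathfrak{so}_d$ the power of $2$ is the same in every term. Let $\lambda$ be the Jordan type, and let $o(\lambda)$ be its number of odd parts. A lace ending in a loop gives one Jordan block of odd size, and every odd block can be realized in this way. So $f(\Omega)=o(\lambda)$. The symmetric pattern of length $0$ is the identity, which has $d$ loops. Hence the closure of the $O_d$-orbit of type $\lambda$ has degree
\begin{equation}\label{eq:so}
2^{(d-o(\lambda))/2}\sum_{\pi\,:\,(\pi,\mathrm{id})\in W(\Omega)}\deg X_\pi ,
\end{equation}
a sum of degrees of skew-symmetric matrix Schubert varieties.

\begin{example}
The isomorphism $\mathfrak{so}_5\cong\mathfrak{sp}_4$ identifies the orbits of Jordan types $(3,1,1)$ and $(2,2)$, so it gives a check on the formula.

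For $\mathfrak{so}_5$, the set $W(\Omega)$ consists of
\[
\bigl((12),\ (1)(23)(4)(5)\bigr)\quad\text{and}\quad\bigl((13),\ \mathrm{id}\bigr).
\]
Only the second diagram contributes. The variety $X_{(13)}$ is the cone over a hyperplane section of $\operatorname{Gr}(2,5)$, so \eqref{eq:so} gives $2\cdot5=10$.

For $\mathfrak{sp}_4$, the set $W(\Omega)$ consists of
\[
\bigl((1)(3),\ (12)(34)\bigr)\quad\text{and}\quad\bigl((1)(2),\ (13)(24)\bigr).
\]
Only the first diagram contributes, with multiplicity $1$. The symmetric $4\times4$ matrices of rank at most $2$ form a variety of degree $10$, on which the leading $2\times2$ minor has divisor $2X_{(1)(3)}$. So the degree is again $10$.
\end{example}

In the running example, freezing $S$ keeps the first and last diagrams. The cone of nilpotent symmetric $3\times3$ matrices therefore has degree $2+4=6$.

\end{document}
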